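\documentclass[11pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\epsilon}
\newcommand{\di}{\partial}
\newcommand{\dibar}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Approximation on weakly pseudoconvex domains]
{Approximation of holomorphic mappings on weakly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

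\begin{abstract}
Consider a smoothly bounded pseudoconvex domain $D$ in a Stein manifold of any
dimension whose Levi form has at most one zero eigenvalue at each boundary point.
With no assumption on the type of $bD$, we prove that every $\cC^r$ map
$(r\ge 0)$ from $\bar D$ to a complex manifold which is holomorphic in $D$ is a
$\cC^r$ limit of holomorphic maps smooth up to the boundary. Mergelyan's theorem
follows when $\bar D$ has a strong Stein neighborhood basis. Levi forms of higher
corank are allowed in the presence of a suitable holomorphic vector field.
We also show that Mergelyan's theorem fails for maps from strongly pseudoconvex
domains to normal complex spaces.
\end{abstract}
\maketitle

\section{Introduction}
Throughout the paper $D\Subset S$ is a pseudoconvex domain with $\cC^\infty$
boundary in a Stein manifold $S$, and $\rho$ is a smooth defining function for $D$.
Given a complex manifold $Y$ and $r\in\Z_+\cup\{\infty\}$, we write $\cA^r(D,Y)$ for
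the space of $\cC^r$ maps $\bar D\to Y$ that are holomorphic in $D$. We omit $Y$
when $Y=\C$, and $r$ when $r=0$. The number of zero eigenvalues of the Levi form at
a point of $bD$ is called the {\em corank} at that point.

Drinovec Drnov\v sek and Forstneri\v c \cite[Theorem 1.2]{DF} proved that if $D$ is
strongly pseudoconvex, then maps holomorphic near $\bar D$ are dense in
$\cA^r(D,Y)$ for finite $r$. Their proof, like the classical one for functions,
patches local approximants by solving the $\dibar$-equation with uniform estimates.
On weakly pseudoconvex domains these estimates can fail (Sibony \cite{Sibony}), even
in corank one (Berndtsson \cite{Berndtsson}) and even in finite type (Du \cite{Du}).
The approximation theorem itself fails on the worm domain of Diederich and
Forn\ae ss \cite{worm}, whose closure has no Stein neighborhood basis.

The question which makes sense for every $D$ is whether $\cA^\infty(D)$ is dense in
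$\cA(D)$. For the $L^2$ Sobolev norms the corresponding density theorem is due to
Catlin \cite{Catlin}. The results for the uniform norm known to us require a
transversal holomorphic vector field (Forn\ae ss and Nagel \cite{FN}), or
information on the function near the weakly pseudoconvex points (Beatrous and Range
\cite{BR}), or finite type together with estimates for $\dibar$ (Cho \cite{Cho}); see
the survey \cite{FFW}. Our main result needs none of these.

\begin{theorem}\label{main}
Assume that $bD$ has corank at most one at every point. Then $\cA^\infty(D,Y)$ is
dense in $\cA^r(D,Y)$ for every complex manifold $Y$ and every $r\in\Z_+$.
\end{theorem}

The dimension of $S$ is arbitrary. The boundary may contain complex curves, and no
regularity is required of the set where the Levi form degenerates.

We say that $\bar D$ has a {\em strong Stein neighborhood basis} if $\rho$ can be
chosen so that $\{\rho<\e\}$ is pseudoconvex for all small $\e>0$. For such domains
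the conclusion of \cite[Theorem 1.2]{DF} holds without change.

\begin{corollary}\label{Mergelyan}
If in addition $\bar D$ has a strong Stein neighborhood basis, then each map in
$\cA^r(D,Y)$ is a $\cC^r(\bar D,Y)$ limit of maps holomorphic near $\bar D$.
\end{corollary}

We have not been able to remove the hypothesis on the corank (see Problem
\ref{problem}). It can be relaxed as follows.

\begin{theorem}\label{main-bis}
Assume that the set of weakly pseudoconvex points of $bD$ is the union of two
disjoint compact sets $Z$ and $Z'$ such that
\begin{itemize}
\item[(i)] the corank equals one on $Z$, and
\item[(ii)] there is a holomorphic vector field $H$ near $Z'$ such that $H\rho$ has
no zeros on $Z'$ and has a continuous logarithm there.
\end{itemize}
Then the conclusions of Theorem \ref{main} and Corollary \ref{Mergelyan} hold, the
latter again when $\bar D$ has a strong Stein neighborhood basis.
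\end{theorem}

The condition of Forn\ae ss and Nagel corresponds to $Z=\emptyset$ and
$\re H\rho>0$. In (ii) the argument of $H\rho$ may vary by any amount, as it does on
worm domains.

When $S$ is a Riemann surface, the approximation theorem holds for maps into any
reduced complex space \cite[Theorem 1.3]{DF}. This does not persist in higher
dimension, so Theorems 1.2 and 1.3 of \cite{DF} cannot be merged.

\begin{theorem}\label{singular}
Let $Y=\{x\in\C^3\colon x_0^4+x_1^4+x_2^4=0\}$. There is a strongly pseudoconvex
domain $D\Subset\C^2$ with real analytic boundary such that for every $r\in\Z_+$
some map $\bar D\to Y$ of class $\cA^r(D)$ cannot be approximated, even uniformly on
compacts in $D$, by holomorphic maps from neighborhoods of $\bar D$ to $Y$.
\end{theorem}

The idea behind Theorem \ref{main} is to smooth a function by integrating it along
the inner normals. This destroys holomorphy, and the error is governed by a
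$(0,1)$-form $\alpha$ on the projectivized cotangent bundle. We solve
$\dibar u=\alpha$ to high order along the conormal lift of $bD$ and use $u$ to
correct the kernel. The remaining error is small in a prescribed $\cC^k$ norm, so
Kohn's theorem removes it despite the loss of derivatives.

Several ingredients are borrowed. The conormal lift was used by Webster
\cite{Webster} in the strongly pseudoconvex case, where it is totally real.
Correcting Taylor series along a real submanifold goes back to H\"ormander and Wermer
\cite{HW}, and the use of large weights in Sobolev estimates to Kohn \cite{Kohn1}.
Our passage from functions to maps adapts an idea of Poletsky \cite{Poletsky}.

In \S 2 we solve a complex vector field modulo powers of an ideal, and in \S 3 we
apply this on the conormal lift. The smoothing operators are constructed in \S 4.
Theorem \ref{main-bis}, which contains Theorem \ref{main} and Corollary
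\ref{Mergelyan}, is proved in \S 5, and Theorem \ref{singular} in \S 6.

\section{Solving a complex vector field modulo an ideal}
The next lemma is related to the semiglobal solvability theorems of Duistermaat and
H\"ormander \cite{DH}. Here the vector field is involutive only on a compact set,
and it need not be locally solvable nearby.

\begin{lemma}\label{vector-field}
Let $N$ be a smooth manifold, $\ell\subset\C TN$ a smooth complex line subbundle, and
$\varphi,b_1,\ldots,b_p$ smooth real functions on $N$ such that
$K=\{b_1=\cdots=b_p=0\}$ is compact. Assume that near each point of $K$ there are a
frame $V$ of $\ell$, a function $a$ and vector fields $W_j$, all smooth, with
\begin{equation}\label{bracket}
  [V,\bar V]=aV-\bar a\bar V+\sum_j b_jW_j,\qquad
  \re(\bar VV\varphi+aV\varphi)>0 .
\end{equation}
Then for every smooth section $g$ of $\ell^*$ and every $m\in\N$ there are a function
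$v$ and sections $w_j$ of $\ell^*$, of class $\cC^m$ near $K$, such that
\[
  dv|_\ell=g+\sum_j b_j^m w_j .
\]
\end{lemma}

\begin{proof}
For $\tau\ge1$ set $Av=e^{-\tau\varphi}d(e^{\tau\varphi}v)|_\ell$. Until $\tau$ is
fixed, all constants are independent of it. In a small chart around a point of $K$
put
\[
  B=V-\tau V\varphi,\qquad B'=\bar V+\tau\bar V\varphi .
\]
Up to adding smooth functions independent of $\tau$, the transpose $A^t$ equals $-B$,
and the $L^2$ adjoint of $B$ equals $-B'$. By \eqref{bracket},
\[
  [B,B']=2\tau\re(\bar VV\varphi+aV\varphi)+aB-\bar aB'+\sum_j b_jW_j .
\]
For test functions $\phi$ in the chart, integration by parts gives
\[
  \|B\phi\|^2-\|B'\phi\|^2=\re\langle[B,B']\phi,\phi\rangle
  +O\bigl(\|\phi\|(\|B\phi\|+\|B'\phi\|)\bigr).
\]
The terms containing $\|B'\phi\|$ on the right are absorbed by $\|B'\phi\|^2$, so
\begin{equation}\label{L2}
  \sqrt\tau\,\|\phi\|\le C\Bigl(\|B\phi\|+\|\phi\|+\sum_j\|b_jW_j\phi\|\Bigr).
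\end{equation}

Let $\Lambda=(\tau^2-\Delta)^{1/2}$ in the coordinates of the chart, and set
$\|\phi\|_s=\|\Lambda^s\phi\|$. Then
$\tau\|\phi\|_{s-1}+\|\nabla\phi\|_{s-1}\le C\|\phi\|_s$. For $h\in\cC_c^\infty$,
Peetre's inequality gives the usual commutator estimate, uniformly in $\tau$:
\begin{equation}\label{commutator}
  \|[\Lambda^s,h]\phi\|_{s'}\le C\|\phi\|_{s+s'-1}.
\end{equation}
Fix an integer $k>2m+\dim N$. Let $\phi$ be supported in a smaller chart, and let
$\chi$ be a cutoff function equal to one there. Applying \eqref{L2} to
$\chi\Lambda^{-k}\phi$ and using \eqref{commutator}, we get
\begin{equation}\label{Sobolev}
  \sqrt\tau\,\|\phi\|_{-k}\le
  C\Bigl(\|B\phi\|_{-k}+\|\phi\|_{-k}+\sum_j\|b_j\phi\|_{1-k}\Bigr).
\end{equation}

Let $b$ be one of the $b_j$ and put $x_i=\|b^i\phi\|_{i-k}$. With
$\psi=b^{i-1}\phi$ and $s=i-k$ we have
\[
  x_i^2=\langle\Lambda^{2s}\psi,b^2\psi\rangle
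  +\langle[\Lambda^{2s},b]\psi,b\psi\rangle\le x_{i-1}x_{i+1}+Cx_{i-1}x_i .
\]
Thus $x_i\le\delta x_{i+1}+C_\delta x_{i-1}$ for every $\delta>0$. Induction on $i$
gives $x_i\le\delta x_{i+1}+C_\delta x_0$, and hence $x_1\le C(x_0+x_m)$. We may
therefore replace $\|b_j\phi\|_{1-k}$ by $\|b_j^m\phi\|_{m-k}$ in \eqref{Sobolev}.

For integer $s$, the norms $\|\cdot\|_s$ in different charts are equivalent uniformly
in $\tau$. This is clear for $s\ge0$ and follows by duality for $s<0$. Sum the
estimates over a finite partition of unity near $K$. Its commutators with $B$ are
functions independent of $\tau$. Fixing $\tau$ large, we obtain
\[
  \|\phi\|_{-k}\le C\Bigl(\|A^t\phi\|_{-k}+\sum_j\|b_j^m\phi\|_{m-k}\Bigr)
\]
for all test sections $\phi$ supported in a fixed neighborhood of $K$. So the
functional $(A^t\phi,b_1^m\phi,\ldots,b_p^m\phi)\mapsto
\langle e^{-\tau\varphi}g,\phi\rangle$ is bounded. The Hahn--Banach theorem gives
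$v'\in H^k$ and $w_j'\in H^{k-m}$ with $Av'+\sum b_j^mw_j'=e^{-\tau\varphi}g$ near
$K$. Multiply by $e^{\tau\varphi}$ and apply the Sobolev embedding theorem.
\end{proof}

\section{The $\dibar$-equation along the conormal lift}
In this section and the next one $S=\C^n$, $n\ge2$. A dot denotes the complex
bilinear pairing on $\C^n$. On a small neighborhood $U$ of $bD$ set
\[
  \theta=(\di\rho/\di z_1,\ldots,\di\rho/\di z_n),\qquad \nu=\bar\theta/|\theta|^2,
\]
so that $\theta\cdot\nu=1$. For $\xi\in\C^n$ put
\[
  t=\xi\cdot\nu(z),\qquad \eta=\xi/t-\theta(z).
\]
Let $X=\{(z,[\xi])\in U\times\PP^{n-1}\colon t\ne0\}$. For fixed $z$, the map $\eta$
takes the fiber of $X$ biholomorphically onto the hyperplane
$\{\eta\cdot\nu(z)=0\}$. The {\em conormal lift} of $bD$ is
\[
  \Sigma=\{\rho=0,\ \eta=0\}\subset X .
\]
We identify $\Sigma$ with $bD$. Consider the $\dibar$-closed $(0,1)$-form
\[
  \alpha=\dibar t/t=(\theta+\eta)\cdot\dibar\nu
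\]
on $X$. It contains only the differentials $d\bar z_j$, and
\begin{equation}\label{dbar-eta}
  \dibar\eta=-\dibar\theta-(\theta+\eta)\alpha .
\end{equation}
By a {\em polynomial in $\eta$} we mean a holomorphic polynomial whose coefficients
are functions or forms in $z$. By \eqref{dbar-eta}, $\dibar$ preserves this class.

\begin{proposition}\label{formal}
Under the hypotheses of Theorem \ref{main-bis}, for every $m\in\N$ there is a
polynomial $u$ in $\eta$, with coefficients of class $\cC^{m+1}$ near $bD$, such that
\begin{equation}\label{flat}
  \dibar u-\alpha=O\bigl((|\rho|+|\eta|)^m\bigr)\quad\text{near }\Sigma .
\end{equation}
\end{proposition}

We begin with three preparations. First, near $Z$ the smallest eigenvalue $\mu$ of
the Levi form (relative to the Euclidean metric) is simple. It is therefore a smooth
nonnegative function on $bD$, whence $|d\mu|\le C\sqrt\mu$. Near $Z$ we use local
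orthonormal frames $L_1,\ldots,L_{n-1}$ of $T^{1,0}bD$ in which $L_1$ is an
eigenvector for $\mu$.

\begin{lemma}\label{involutive}
Modulo $L_1$ and $\bar L_1$ we have $[L_1,\bar L_1]=O(\sqrt\mu)$.
\end{lemma}

\begin{proof}
Let $\vartheta=i\di\rho|_{bD}$ and $\varpi=d\vartheta$, and let $E$ be the span of
$L_j,\bar L_j$ for $j\ge2$. We have $\vartheta([L_1,\bar L_1])=O(\mu)$. If $W$ is a
smooth section of $E$, then $\varpi(L_1,W)=\varpi(\bar L_1,W)=0$. Hence $[L_1,W]$ and
$[\bar L_1,W]$ lie in $\ker\vartheta$, on which $\varpi(L_1,\cdot)$ and
$\varpi(\bar L_1,\cdot)$ are $O(\mu)$. The identity $d\varpi(L_1,\bar L_1,W)=0$ now
gives
\[
  \varpi([L_1,\bar L_1],W)=W\bigl(\varpi(L_1,\bar L_1)\bigr)+O(\mu)=O(\sqrt\mu).
\]
Since $\varpi$ is nondegenerate on $E$, the lemma follows.
\end{proof}

Second, let $\Theta\ge0$ be a Lipschitz function. A function or tensor is
{\em $l$-small with respect to $\Theta$} if it is of class $\cC^l$ and is locally
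$O(\Theta^l)$. Taylor's formula on balls of radius comparable to $\Theta$ shows that
its first derivatives are then $(l-1)$-small. If $\Theta$ is smooth, its quotient by
$\Theta$, extended by zero, is $(l-2)$-small. The proof below consists of finitely
many operations, each of which turns $l$-small objects into $l'$-small ones, with
$l'\to\infty$ as $l\to\infty$. Accordingly, the words {\em small} and {\em high order}
will mean that the order, and the differentiability, can be made as large as we wish
by taking the initial order large enough.

Third, let $N\subset X$ be a smooth real submanifold with complexified conormal
bundle $\cV$, and let $\iota\colon\cV\to\Lambda^{0,1}$ be the map
$dh\mapsto\dibar h$. Using a tubular neighborhood, we expand a $(0,q)$-form $\beta$
in the normal variables. Its homogeneous Taylor terms $\beta_k$ are sections of
$S^k\cV\otimes\Lambda^{0,q}$ over $N$, and
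\begin{equation}\label{Taylor}
  (\dibar\beta)_{k-1}=\delta\beta_k+\sum_{i<k}D_{ki}\beta_i .
\end{equation}
Here the $D_{ki}$ are first order differential operators on $N$, and $\delta$ is the
exterior derivative of polynomials followed by $\iota$. Where $\iota$ is injective,
the Poincar\'e lemma for polynomials shows that
\begin{equation}\label{Koszul}
  S^{k+1}\cV\xrightarrow{\ \delta\ }S^k\cV\otimes\Lambda^{0,1}
  \xrightarrow{\ \delta\ }S^{k-1}\cV\otimes\Lambda^{0,2}
\end{equation}
is exact for $k\ge1$. For $k=0$, the image of the first map consists of the forms
vanishing on $T^{0,1}N=\C TN\cap T^{0,1}X$.

\begin{proof}[Proof of Proposition \ref{formal}]
Extend a local orthonormal frame $L_1,\ldots,L_{n-1}$ of $T^{1,0}bD$ to a frame of
$\ker\theta$, and put $\eta_j=\eta\cdot L_j$. These are holomorphic coordinates on
the fibers of $X$. By \eqref{dbar-eta}, on $\Sigma$ we have
\begin{equation}\label{Levi}
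  \dibar\eta_j(\bar L_k)=-\di\dibar\rho(L_j,\bar L_k).
\end{equation}
On $(0,1)$-vectors tangent to the fibers, $\dibar\rho$ and $\dibar\eta_j$ vanish,
while the $\dibar\bar\eta_j$ form a dual basis. Let $c\ge0$ be the determinant of the
Levi form. Its zero set is $Z\cup Z'$, and it is comparable to $\mu$ near $Z$.

{\em Step 1: The equation in the degenerate direction.}
In a small neighborhood of $Z$ in $X$ define
\[
  N=\{\rho=0,\ \eta_2=\cdots=\eta_{n-1}=0\}.
\]
This does not depend on the adapted frame. It is a neighborhood of $Z$ in the total
space of the dual of the eigenline bundle, with local coordinates $z\in bD$ and
$\zeta=\eta_1$. By \eqref{Levi}, $\iota$ is injective on the conormal bundle of $N$.
The bundle $T^{0,1}N$ has rank two and contains $\di_{\bar\zeta}$. Its projection to
$T^{0,1}bD$ is the common kernel of $\dibar\eta_2,\ldots,\dibar\eta_{n-1}$. By
\eqref{dbar-eta} and \eqref{Levi}, this kernel is spanned by
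\[
  \bar L=\bar L_1+\sum_{k\ge2}a_k(z,\zeta)\bar L_k,
\]
where the $a_k$ are holomorphic in $\zeta$ and vanish at $\zeta=0$.

Choose a linear connection on the line bundle, with connection form
$d\zeta+\zeta\kappa$, where $\kappa$ is a local $1$-form on $bD$. Let $\ell$ be the
kernel of $d\bar\zeta+\bar\zeta\bar\kappa$ in $T^{0,1}N$. It is a line bundle with
local frames
\[
  V=\bar L+h\,\di_\zeta+\bar\zeta h'\,\di_{\bar\zeta},
\]
where $h'$ is smooth, $h=\dibar\eta_1(\bar L)$ is holomorphic in $\zeta$, and
$h(z,0)=-\mu$. Thus $V$ differs from $\bar L_1-\mu\di_\zeta$ by a field vanishing on
$\{\zeta=0\}$. Consequently
\[
  [V,\bar V]=[\bar L_1,L_1]+O(\mu+|d\mu|+|\zeta|).
\]
By Lemma \ref{involutive}, the class of $i[V,\bar V]$ modulo $V,\bar V$ is
$O(\sqrt\mu+|\zeta|)$. Different frames $V$ differ by unimodular factors, so this
class is a globally defined section of a real vector bundle over $N$. Embed that
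bundle in a trivial one, and let the $b_j$ be the components of the section together
with $\mu$ and $|\zeta|^2$. Their common zero set is $Z$, and
$|b_j|\le C\Theta^{1/2}$ for $\Theta=c+|\zeta|$.

The first condition in \eqref{bracket} holds by construction. For $\varphi=|z|^2$ we
have $\bar VV\varphi+aV\varphi=\di\dibar\varphi(\bar V,V)=1$ on $Z$, which gives the
second. Lemma \ref{vector-field} yields a function $v$ on $N$ near $Z$ such that
$Vv-\alpha(V)$ is small with respect to $\Theta$.

Let $u$ be the sum of the terms $v_j(z)\zeta^j$, $j\le l$, in the Taylor expansion of
$v$ in $(\zeta,\bar\zeta)$, with $l$ large. Since $V$ preserves the ideal generated by
$\bar\zeta$, the functions $Vu-\alpha(V)$ and $Vv-\alpha(V)$ have the same Taylor
coefficients of $\zeta^j$ for $j<l$. These are small with respect to $c$. As
$Vu-\alpha(V)$ is holomorphic in $\zeta$, it is small with respect to $\Theta$. Also
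$\di_{\bar\zeta}u=0=\alpha(\di_{\bar\zeta})$. Extend $u$ to a neighborhood of $N$.
Then the closed form $\beta=\alpha-\dibar u$ has small restriction to $T^{0,1}N$.

{\em Step 2: The directions normal to $N$.}
Suppose that the Taylor terms $\beta_0,\ldots,\beta_{k-1}$ along $N$ are small with
respect to $\Theta$. If $k\ge1$, then $\delta\beta_k$ is small by \eqref{Taylor}.
A smooth splitting of \eqref{Koszul} gives a section $g$ of $S^{k+1}\cV$ such that
$\beta_k-\delta g$ is small. For $k=0$ such a section exists by Step 1. Regard $g$ as
a function which is homogeneous of degree $k+1$ in the normal variables, and add it to
$u$. This replaces $\beta_k$ by $\beta_k-\delta g$ and does not alter the earlier
terms. After finitely many repetitions, all derivatives of $\beta$ up to a high
order, restricted to $\Sigma$, are small with respect to $c$ near $Z$.

Near $Z'$ take $u=-\log\bigl((\theta+\eta)\cdot H\bigr)=-\log(\xi\cdot H/t)$, which is
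well defined by (ii) and satisfies $\dibar u=\alpha$. Multiplying by a cutoff function
equal to one near $Z\cup Z'$, we obtain $u$ on a neighborhood of $\Sigma$. The
derivatives of $\beta=\alpha-\dibar u$ up to a high order are now small with respect
to $c$ on all of $\Sigma$.

{\em Step 3: The strongly pseudoconvex points.}
We now expand along $\Sigma$. Its conormal bundle is spanned by $d\rho$, $d\eta_j$ and
$d\bar\eta_j$, and has the same rank $2n-1$ as $\Lambda^{0,1}$. By \eqref{Levi} and the
sentence after it, the matrix of $\iota$ is block triangular with determinant $\pm c$.
So $\iota$ is invertible where $c>0$, and $c\,\iota^{-1}$ is smooth on $\Sigma$.

Suppose that $\beta_0=\cdots=\beta_{k-1}=0$ and that the following terms, up to a high
order, are small with respect to $c$. Then $\delta\beta_k=0$ by \eqref{Taylor}. Where
$c>0$, apply $\iota^{-1}$ to the factor $\Lambda^{0,1}$ of $\beta_k$, multiply into
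$S^{k+1}\cV$, and divide by $k+1$. By Euler's identity the resulting section $g$
satisfies $\delta g=\beta_k$. Only one division by $c$ is involved, so $g$ extends by
zero to a small section on $\Sigma$, and $\delta g=\beta_k$ everywhere. Adding $g$ to
$u$ makes $\beta_k$ vanish and keeps the following terms small. After finitely many
repetitions $\beta$ vanishes to high order on $\Sigma$.

Finally, $\alpha$ vanishes on the fibers of $X$, so the derivatives
$\di u/\di\bar\eta_j$ vanish to high order on $\Sigma$. Hence $u$ agrees to high order
on $\Sigma$ with its holomorphic Taylor polynomial in $\eta$ of large degree. This
polynomial satisfies \eqref{flat}.
\end{proof}

\section{Approximation of holomorphic functions}
We use Kohn's theorem \cite{Kohn1,Kohn2} in the following form.

\noindent
(K)\ {\em Let $\Omega$ be a relatively compact, smoothly bounded pseudoconvex open
set in a complex manifold, and assume that there is a smooth strongly
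plurisubharmonic function near $\bar\Omega$. Then every $\dibar$-closed $(0,q)$-form,
$q\ge1$, which is smooth on $\bar\Omega$ equals $\dibar$ of a form smooth on
$\bar\Omega$. The forms may take values in a holomorphic vector bundle defined near
$\bar\Omega$.}

The next result holds for Levi forms of any corank.

\begin{proposition}\label{functions}
Assume that for every $m$ there is a polynomial $u$ as in Proposition \ref{formal}.
Then $\cA^\infty(D)$ is dense in $\cA^r(D)$ for every $r\in\Z_+$.
\end{proposition}

\begin{proof}
By (K) and the open mapping theorem, there are $k\ge r$ and $C$ such that
\begin{equation}\label{distance}
  \dist_{\cC^r(\bar D)}\bigl(g,\cA^\infty(D)\bigr)\le C\|\dibar g\|_{\cC^k(\bar D)}
\end{equation}
for $g\in\cC^\infty(\bar D)$, and by density for $g\in\cC^{k+1}(\bar D)$. Fix
$f\in\cA^r(D)$, set $m=2k+2$, and take $u$ satisfying \eqref{flat}. We shall construct
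functions $g_\e\in\cC^{k+1}(\bar D)$ with $g_\e\to f$ in $\cC^r$ and $\dibar g_\e\to0$
in $\cC^k$.

{\em Step 1: Fractional integration along the normals.}
For $z\in\bar D\cap U$ and $0<s\le s_0$ put
\[
  z_s=z-s\nu(z),\qquad d=s+|\rho(z)| .
\]
If $\theta(z)\cdot v=0$, then $\rho(z_s+v+w)=\rho(z)-2s+O(s^2+|v|^2+|w|)$. So, for $U$,
$s_0$ and $c_0>0$ small enough,
\begin{equation}\label{polydisc}
  z_s+v+w\in D\quad\text{if }\ \theta(z)\cdot v=0,\ \ |v|\le c_0\sqrt d,\ \
  |w|\le c_0d .
\end{equation}
For a polynomial $Q(z,\xi)$ in $\xi$, let $(Qf)(z_s)$ be the result of applying the
constant coefficient operator $Q(z,\di)$ to $f$ and evaluating at $z_s$. Set
$\omega=t\eta=\xi-t\theta$. Its components are linear in $\xi$ and act as derivatives
in directions belonging to $\ker\theta(z)$. The Cauchy estimates on the sets
\eqref{polydisc} give
\begin{equation}\label{Cauchy}
  \bigl|\nabla_{z,s}^j\,(\omega^\gamma f)(z_s)\bigr|\le C d^{-|\gamma|/2-j}
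\end{equation}
for every multi-index $\gamma$. Indeed, a derivative of $f$ in a direction of
$\ker\theta(z)$ costs $d^{-1/2}$, and any other costs at most $d^{-1}$. Each
differentiation in $(z,s)$ adds at most one derivative of $f$ or changes one direction.

Let $\chi(s)$ be smooth, equal to one near $0$ and to zero for $s\ge s_0$. For
$z\in D\cap U$ and $\re w>0$ define
\[
  J_w(Q)=\frac1{\Gamma(w)}\int_0^\infty\chi(s)s^{w-1}(Qf)(z_s)\,ds .
\]
Since $f$ is holomorphic, the chain rule and an integration by parts give
\begin{align}
  \dibar J_w(Q)&=J_w(\dibar Q)-wJ_{w+1}(Q\,\dibar t),\label{rule1}\\
  J_{w+1}(tQ)&=J_w(Q)+\frac1{\Gamma(w+1)}\int_0^\infty\chi'(s)s^w(Qf)(z_s)\,ds .
  \label{rule2}
\end{align}
Apart from the last integral, these are the rules obeyed by the functions $t^{-w}Q$.

Extend each polynomial in $\eta$ to $\C^n$ by means of the projection
$\eta\mapsto\eta-(\eta\cdot\nu)\theta$, so that its coefficients are well defined. For
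$p=\sum p_\gamma(z)\eta^\gamma$ and $\re\lambda>0$ put
\[
  I_\lambda(p)=\sum_\gamma J_{\lambda+|\gamma|}(p_\gamma\omega^\gamma).
\]
This corresponds to the function $t^{-\lambda}p$. Any other extension of $p$ gives the
same value, because $\omega\cdot\nu=0$. Apply \eqref{rule1} to each term, express the
linear forms $\dibar t$ and $\dibar\omega$ through $\xi=t\theta+\omega$, and remove the
factors $t$ by \eqref{rule2}. The outcome is
\begin{equation}\label{calculus}
  \dibar I_\lambda(p)=I_\lambda(\dibar p-\lambda\alpha p)+E_\lambda(p).
\end{equation}
Here $E_\lambda(p)$ is a finite sum of terms like the last one in \eqref{rule2}, each
multiplied by a smooth form and either by $(\lambda+|\gamma|)p_\gamma$ or by a
coefficient $p_\gamma$ with $\gamma\ne0$. It is entire in $\lambda$, it involves $f$ only
on a compact subset of $D$, and $E_0(1)=0$.

{\em Step 2: An approximate identity.}
Write $u=u_0+u'$, where $u_0=u|_{\eta=0}$, and set
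\[
  p_\lambda=e^{\lambda u_0}\sum_{j=0}^m\frac{(\lambda u')^j}{j!}
  =\sum_\gamma p_{\lambda,\gamma}(z)\eta^\gamma,
\]
\[
  f_\e=\frac1{2\pi i}\int_{\re\lambda=1}\e^{-\lambda}e^{\lambda^2}
  I_\lambda(p_\lambda)\,\frac{d\lambda}{\lambda},\qquad 0<\e<1 .
\]
All functions of $\lambda$ that multiply $e^{\lambda^2}$ below grow at most
exponentially in vertical strips. This justifies the changes of contour and of the
order of integration. We have
\begin{equation}\label{kernel}
  f_\e(z)=\sum_\gamma\int_0^\infty K_\gamma(z,s/\e)\,\chi(s)\,
  s^{|\gamma|}(\omega^\gamma f)(z_s)\,\frac{ds}{s},
\end{equation}
where
\[
  K_\gamma(z,\sigma)=\frac1{2\pi i}\int_{\re\lambda=1}\sigma^\lambda\,
  \frac{e^{\lambda^2}p_{\lambda,\gamma}(z)}{\lambda\,\Gamma(\lambda+|\gamma|)}\,
  d\lambda .
\]
The integrand is entire, since $\lambda\Gamma(\lambda)=\Gamma(\lambda+1)$ and
$p_{0,\gamma}=0$ for $\gamma\ne0$. Moving the contour shows that $K_\gamma$ and its
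$z$-derivatives of order at most $m$ are $O(\min\{\sigma,1/\sigma\}^l)$ for every $l$.
Mellin inversion gives
\[
  \int_0^\infty K_0(z,\sigma)\,\frac{d\sigma}{\sigma}=1 .
\]
By \eqref{Cauchy} and \eqref{kernel}, $f_\e$ is of class $\cC^{k+1}$ on $\bar D\cap U$.

As $s\to0$ we have $f(z_s)\to f(z)$ in $\cC^r(\bar D\cap U)$. For $\gamma\ne0$ we have
$s^{|\gamma|}(\omega^\gamma f)(z_s)\to0$ in the same space. This follows from the Cauchy
estimates on balls of radius $c_0s$, because the derivatives of $f$ of order at most $r$
are uniformly continuous. Substituting $s=\e\sigma$ in \eqref{kernel}, we conclude by
dominated convergence that $f_\e\to f$ in $\cC^r(\bar D\cap U)$. The same argument gives
$\cC^k$ convergence on compact subsets of $D\cap U$.

{\em Step 3: The estimate of $\dibar f_\e$.}
Differentiation gives $\dibar p_\lambda-\lambda\alpha p_\lambda=\lambda q_\lambda$, where
\[
  q_\lambda=(\dibar u-\alpha)p_\lambda
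  -e^{\lambda u_0}\frac{(\lambda u')^m}{m!}\,\dibar u'
  =\sum_\gamma q_{\lambda,\gamma}(z)\eta^\gamma .
\]
This polynomial has $\cC^m$ coefficients and is $O((|\rho|+|\eta|)^m)$. Hence
$q_{\lambda,\gamma}$ vanishes on $bD$ to order $m-|\gamma|$ when $|\gamma|<m$. Set
\[
  G_{\lambda,\gamma}(z,s)=\chi(s)\,s^{|\gamma|}q_{\lambda,\gamma}(z)\,
  (\omega^\gamma f)(z_s).
\]
By \eqref{Cauchy}, for $j\le k+1=m/2$ we have
\[
  |\nabla^j_{z,s}G_{\lambda,\gamma}|
  \le C_\lambda\, d^{\max\{m,|\gamma|\}-|\gamma|/2-j}\le C'_\lambda ,
\]
with constants growing at most exponentially in $\lambda$. Integration by parts gives
\[
  I_\lambda(q_\lambda)=-\sum_\gamma\frac1{\lambda\,\Gamma(\lambda+|\gamma|)}
  \int_0^\infty s^\lambda\,\di_sG_{\lambda,\gamma}(z,s)\,ds .
\]
The residue of each term at $\lambda=0$ is $G_{0,\gamma}(z,0)/\Gamma(|\gamma|)$. It
vanishes, because $1/\Gamma(0)=0$ and $G_{0,\gamma}(z,0)=0$ for $\gamma\ne0$. Thus
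$I_\lambda(q_\lambda)$ continues holomorphically to $\re\lambda>-1$, with values in the
forms having bounded derivatives up to order $k$ on $D\cap U$. The same holds for
$E_\lambda(p_\lambda)/\lambda$, since $p_0=1$ and $E_0(1)=0$. By \eqref{calculus} and a
change of contour,
\[
  \dibar f_\e=\frac1{2\pi i}\int_{\re\lambda=-1/2}\e^{-\lambda}e^{\lambda^2}
  \Bigl(I_\lambda(q_\lambda)+\frac{E_\lambda(p_\lambda)}{\lambda}\Bigr)\,d\lambda .
\]
Therefore $\|\dibar f_\e\|_{\cC^k(\bar D\cap U)}\le C\sqrt\e$.

Choose $\psi\in\cC_c^\infty(U)$ equal to one near $bD$, and put
$g_\e=f+\psi(f_\e-f)$. Then $g_\e\in\cC^{k+1}(\bar D)$ and $g_\e\to f$ in
$\cC^r(\bar D)$. Moreover $\dibar g_\e=\psi\,\dibar f_\e+(f_\e-f)\dibar\psi\to0$ in
$\cC^k(\bar D)$. Now \eqref{distance} completes the proof.
\end{proof}

\section{Approximation of holomorphic mappings}
Write $\cL h$ for the complex Hessian of a function $h$. Splitting a vector into its
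tangential and normal parts gives the following well known consequence of
pseudoconvexity, valid on $\bar D$ for any Hermitian metric:
\begin{equation}\label{Hessian}
  \cL\rho(v)\ge-C\bigl(|\rho|\,|v|+|\di\rho(v)|\bigr)|v| .
\end{equation}

The graph of a map over $\bar D$ need not have small Stein neighborhoods. The next
lemma serves as a substitute. We say that a map on a relatively open subset of
$\bar D\times Y$ is {\em of class $\cA^\infty$} if it is smooth, and holomorphic over $D$.

\begin{lemma}\label{retraction}
Let $S=\C^n$ and $f\in\cA(D,Y)$. There are a map $\Phi$ from a neighborhood of the
graph of $f$ in $\bar D\times Y$ to some $\C^N$, and a map $R$ from a neighborhood of
the graph of $F=\Phi(\cdot,f(\cdot))$ in $\bar D\times\C^N$ to $Y$, both of class
$\cA^\infty$, such that $R(z,F(z))=f(z)$ on $\bar D$.
\end{lemma}

\begin{proof}
{\em Step 1: A pseudoconvex set around the graph.}
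Fix a Riemannian distance on $Y$. Cover $\bar D$ by finitely many small balls $U_j$ such
that $f(\bar D\cap\bar U_j)$ lies in the domain of a chart $\phi_j$. Choose
$\chi_j\in\cC_c^\infty(U_j)$, $\chi_j\ge0$, without common zeros on $\bar D$. Fix
$\delta>0$ so small that
\[
  T=\{(z,y)\colon z\in\bar D,\ \dist(y,f(z))\le\delta\}
\]
is compact and its fibers over $\bar D\cap\bar U_j$ lie in the domain of $\phi_j$. If
the balls are small enough, then for any $\e>0$ an inward translation gives maps $f_j$,
holomorphic near $\bar D\cap\bar U_j$, with $|f_j-\phi_j\circ f|<\e$ there. Set
\[
  w_j=\phi_j(y)-f_j(z),\qquad h=\e^2+\sum_j\chi_j(z)^2|w_j|^2 .
\]
On $T$ the function $h$ is comparable to $\e^2+\dist(y,f(z))^2$, and $|w_j|^2\le Ch$,
with constants independent of $\e$. The functions $\log|w_j|^2$ are plurisubharmonic,
and $\log\sum e^{x_j}$ is convex and increasing in each variable. So for a vector $v$
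with component $v_z$ in $\C^n$,
\[
  \cL\log h\,(v)\ge\sum_j\frac{\chi_j^2|w_j|^2}{h}\,\cL\log\chi_j^2\,(v_z)
  \ge-C|v_z|^2 .
\]
(We compute where each $\chi_j|w_j|$ is nonzero or locally zero, and use continuity.)
Also, $\log h$ is strongly plurisubharmonic on the fibers. Thus $\log h+A|z|^2$ is
strongly plurisubharmonic near $T$ for a constant $A$ independent of $\e$. Taking $\e$
small and adding a constant, we obtain a strongly plurisubharmonic function $\varphi$
near $T$ with $\varphi<0$ on the graph and $\varphi>1$ where $\dist(y,f(z))=\delta$.

Let $\kappa(x)=Me^{-1/x}$ for $x>0$ and $\kappa(x)=0$ for $x\le0$, and put
\[
  \Omega=\{(z,y)\in T\colon\rho(z)+\kappa(\varphi(z,y))<0\}.
\]
For large $M$ the positive values of $\varphi$ on $\bar\Omega$ are small. By Sard's
theorem we may choose such an $M$ for which $b\Omega$ is smooth. Where $\varphi\le0$, its
Levi form is that of $bD\times Y$. At a boundary point with $\varphi>0$ we have
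$|\rho|=\kappa$, and a complex tangent vector $v$ satisfies
$\di\rho(v)=-\kappa'\di\varphi(v)$. By \eqref{Hessian} the Levi form is at least
\[
  \kappa'\cL\varphi(v)+\kappa''|\di\varphi(v)|^2
  -C\kappa|v|^2-C\kappa'|\di\varphi(v)|\,|v| .
\]
This is nonnegative, since $\kappa/\kappa'$ and $\kappa'/\kappa''$ are small. So (K)
applies to $\Omega$, and $\bar\Omega$ contains a neighborhood of the graph in
$\bar D\times Y$.

{\em Step 2: Division.}
We recall the Koszul complex argument of \cite{Hormander,HS}. Let $h_1,\ldots,h_p$ be
holomorphic sections, smooth on $\bar\Omega$, of a line bundle $E$ defined near
$\bar\Omega$. Let $\beta$ be a smooth $\dibar$-closed $(0,q)$-form on $\bar\Omega$,
$q\ge0$, which vanishes near their common zeros. Then $\beta=\sum h_i\beta_i$ with smooth
closed $E^{-1}$-valued forms $\beta_i$. Indeed, let $\iota_h$ be contraction with
$(h_i)$, and choose a smooth $\sigma$ with $\iota_h\sigma=1$ off the common zeros. The
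smooth forms $\gamma_k=\sigma\wedge(\dibar\sigma)^{k-1}\wedge\beta$ vanish for $k>p$ and
satisfy $\iota_h\gamma_1=\beta$ and $\iota_h\gamma_{k+1}=\pm\dibar\gamma_k$. Descending
in $k$, write $\gamma_{k+1}=\dibar v$ by (K) and add $\pm\iota_hv$ to $\gamma_k$. This
makes $\gamma_k$ closed without changing $\iota_h\gamma_k$. The $\beta_i$ are the
components of the final $\gamma_1$.

{\em Step 3: The maps $\Phi$ and $R$.}
Given $a\in\bar D\cap U_j$, take $\psi\in\cC_c^\infty(U_j)$ equal to one near $a$. By
Step 2 and (K), $\phi_j(y)\dibar\psi=\sum_i(z_i-a_i)\dibar v_i$ with $v_i$ smooth on
$\bar\Omega$. The map $\psi\phi_j-\sum(z_i-a_i)v_i$ is holomorphic in $\Omega$, and its
differential in $y$ equals $d\phi_j$ over $z=a$. Finitely many such maps form a map
$\Phi\colon\bar\Omega\to\C^N$ with $d_y\Phi$ injective on $\bar\Omega$.

The maximal minors $\Delta_I$ of $d_y\Phi$ are sections of the canonical bundle of $Y$
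without common zeros. Step 2 gives $\sum a_I\Delta_I=1$, with $a_I$ holomorphic and smooth
on $\bar\Omega$. Cramer's rule then yields a holomorphic left inverse
$B(z,y)\colon\C^N\to T_yY$ of $d_y\Phi$, smooth on $\bar\Omega$. The equation
\[
  B(z,y)\bigl(\Phi(z,y)-w\bigr)=0
\]
holds for $y=f(z)$ and $w=F(z)$, and its derivative in $y$ is the identity there. The
implicit function theorem gives the required solution $y=R(z,w)$. The local solutions
agree near the graph of $F$ by uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-bis}]
Assume first that $S=\C^n$, $n\ge2$, and let $f\in\cA^r(D,Y)$. The map $F$ of Lemma
\ref{retraction} belongs to $\cA^r(D)^N$. By Propositions \ref{formal} and
\ref{functions} it is a $\cC^r$ limit of maps $F_j\in\cA^\infty(D)^N$. For large $j$ the
maps $R(\cdot,F_j(\cdot))$ belong to $\cA^\infty(D,Y)$, and they converge to $f$ in
$\cC^r$.

In general, embed $S$ as a closed submanifold of positive codimension in some $\C^n$.
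The Docquier--Grauert theorem gives a holomorphic retraction $\pi$ of a neighborhood
onto $S$ whose fibers are open pieces of affine subspaces. Put $g(z)=z-\pi(z)$. By
\eqref{Hessian}, for large $A$ the function $A|z|^2-\log(-\rho\circ\pi)$ is strongly
plurisubharmonic on a thin tube over $D$. Inside this tube define, for large $M$,
\[
  D'=\bigl\{\rho\circ\pi+Me^{A|z|^2}|g|^2<0\bigr\}.
\]
Its boundary is smooth, since off $S$ the defining function has positive radial
derivative along the fibers of $\pi$. Off $S$ the boundary is a level set of
$\log|g|^2+A|z|^2-\log(-\rho\circ\pi)$, and so is strongly pseudoconvex. At points of
$bD$ its Levi form is $\cL\rho(d\pi\,v)+Me^{A|z|^2}|dg\,v|^2$, which has the same null
space as the Levi form of $bD$. Thus $D'$ satisfies (i) and (ii) with the same sets
$Z,Z'$ and the field $H\circ\pi$. Approximate $f\circ\pi$ on $\bar D'$ and restrict to
$\bar D$. This proves the density of $\cA^\infty(D,Y)$.

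Now suppose that $D_\e=\{\rho<\e\}$ is pseudoconvex for small $\e>0$. Extend a given
$f\in\cA^\infty(D)$ smoothly to $S$. Then $\dibar f$ and its derivatives are $O(\e^l)$ on
$D_\e$ for every $l$. H\"ormander's $L^2$ estimate solves $\dibar v_\e=\dibar f$ on $D_\e$
with $\|v_\e\|_{L^2}=O(\e^l)$ for every $l$. Interior estimates on balls of radius
comparable to $\e$ show that $v_\e\to0$ in $\cC^r(\bar D)$. So $f$ is a $\cC^r$ limit of
the functions $f-v_\e$, which are holomorphic on $D_\e$.

For $f\in\cA^\infty(D,Y)$ we use Poletsky's theorem \cite[Theorem 3.1]{Poletsky}: if a
compact set has a Stein neighborhood basis, then so does the graph over it of any
continuous map which is locally a uniform limit of holomorphic maps. The local condition
holds on $\bar D$ by translation. Embed a Stein neighborhood of the graph of $f$ in a
Euclidean space and approximate the components as above. Composing with a holomorphic
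retraction and with the projection to $Y$ gives the required maps.
\end{proof}

\section{Maps to complex spaces}
\begin{proof}[Proof of Theorem \ref{singular}]
The surface $Y$ is the cone over a smooth quartic $C\subset\PP^2$, which has genus
three. Give $C$ its hyperbolic metric and choose a closed geodesic $\gamma$. The
associated cyclic covering is a holomorphic map $F\colon A_R\to C$ from an annulus
$A_R=\{1/R<|z|<R\}$. It takes the unit circle to $\gamma$, preserving hyperbolic length.

A smooth plane quartic is canonically embedded, so its inclusion in $\PP^2$ is
$[\omega_0:\omega_1:\omega_2]$ for holomorphic $1$-forms $\omega_i$ without common zeros.
Write $F^*\omega_i=s_i\,dz$. Then $s=(s_0,s_1,s_2)$ maps $A_R$ to $Y\setminus\{0\}$ and
lifts $F$. The $\omega_i$ are bounded in the hyperbolic metric and $F$ is a local
isometry, so $|s|\le C_0/d$, where $d=\dist(z,bA_R)$. The Cauchy estimates give
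$|s^{(j)}|\le C_jd^{-1-j}$.

The domain
\[
  D=\{(z,w)\in\C^*\times\C\colon(\log|z|)^2+|w|^2<(\log R)^2\}
\]
is strongly pseudoconvex with real analytic boundary, and $|w|^2=O(d)$ on it. Set
\[
  f(z,w)=w^{2r+3}s(z)\in Y .
\]
Its derivatives of order $j\le r$ are $O(d^{\,r-j+1/2})$. Hence $f$, extended by zero
over $bA_R$, is of class $\cA^r(D)$.

Fix $w_0$ with $0<|w_0|<\log R$. Suppose that $g$ is a holomorphic map from a connected
neighborhood $U$ of $\bar D$ to $Y$ which is uniformly close to $f$ on the circle
$\{|z|=1,\ w=w_0\}$. Then $g\not\equiv0$, so it defines a meromorphic map $G\colon U\to C$.
This map is holomorphic, since resolving a point of indeterminacy would produce a
nonconstant map $\PP^1\to C$. On the above circle $G$ is close to $F$. Moving $w$ from
$w_0$ to $0$, we see that $G(\cdot,0)$ takes the unit circle to a loop freely homotopic
to $\gamma$.

However, $G(\cdot,0)$ is holomorphic on $A_{R'}$ for some $R'>R$, and the unit circle is
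strictly shorter in the hyperbolic metric of $A_{R'}$ than in that of $A_R$. By the
Schwarz--Pick lemma the loop is strictly shorter than $\gamma$. This is impossible,
because a closed hyperbolic geodesic minimizes length in its free homotopy class.
\end{proof}

The bound on the corank was used only in \S 3, where it reduced the $\dibar$-equation
along $\Sigma$ to an equation for a single vector field. By Proposition \ref{functions}
and Lemma \ref{retraction}, a positive answer to the following question would extend
Theorem \ref{main} to all smoothly bounded pseudoconvex domains.

\begin{problem}\label{problem}
Does the conclusion of Proposition \ref{formal} hold for every bounded pseudoconvex
domain with $\cC^\infty$ boundary in $\C^n$?
\end{problem}

\end{document}
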